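\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ghat}{\hat{\mathcal{G}}}
\newcommand{\bin}{b^{\mathrm{in}}}
\newcommand{\bout}{b^{\mathrm{out}}}
\newcommand{\Bin}{B^{\mathrm{in}}}
\newcommand{\Bout}{B^{\mathrm{out}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Electric Vehicle Flows Without Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An electric vehicle (EV) may take any real amount of energy at a charging stop, so a fleet has a continuum of strategies to choose from. Why, then, can optimal EV flows be found with a small linear program? Pulyassary, Kollias, Schild, Shmoys and Wu answered this question by combining the structure of optimal single-vehicle strategies with semi-infinite duality. We give a shorter, purely primal proof. Its one idea is that the strategies near a given one form a box, cut by the constraints that charges be nonnegative: at a vertex of this polytope, either a stop disappears or we are at a corner of the box. Their three theorems on optimal single EV routing, maximum flow and minimum-cost flow all follow, with the same linear programs.
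\end{abstract}

\section{Introduction}

Long-distance freight by electric vehicle (EV) depends on a limited supply of chargers, whose speed varies with the state of the battery. A planner therefore wants to know how each vehicle should travel and charge, and how much traffic the chargers can carry. Pulyassary, Kollias, Schild, Shmoys and Wu \cite{PKSSW} formalized these questions as three problems: (i) the \emph{single EV optimal charging} problem, (ii) the \emph{maximum EV flow} problem, and (iii) the \emph{minimum-cost EV flow} problem. The difficulty is that there are infinitely many charging strategies, and that the burden a strategy places on a station depends nonlinearly on the battery levels.

The main result of \cite{PKSSW} is that (ii) is solved by a polynomial-sized linear program on a \emph{charge-augmented network}. The same holds for (iii) when the routes that use least energy are also fastest, and (i) is then solvable in polynomial time as well. The proof has three stages. An exchange argument, with cases according to which of two consecutive stops is cheaper, describes the optimal strategies of one vehicle. Strong duality for a semi-infinite program, applied once for each flow problem, restricts the fleet to extreme strategies. Finally, the description of optimal strategies is carried over to extreme strategies, in order to identify them with paths.

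We replace these stages by a single lemma about a single vehicle, in which no prices appear. \emph{Any strategy can be traded for a mixture of strategies whose every leg starts or ends at a breakpoint of the charging speed, without increasing the average load on any station or the average driving time} (Lemma~\ref{lem:mix}). The proof uses only that a polytope is the convex hull of its vertices. The strategies in the mixture can be traced directly in the charge-augmented network, so flow decomposition finishes the argument for both objectives at once. We obtain Theorems 1--3 of \cite{PKSSW}, under the same numbers and with a better running time in the first. The separate results of that paper on edge capacities are not considered here.

The model, the network and the linear programs are all from \cite{PKSSW}. The principle that an optimal vehicle fills its tank or buys just enough to reach the next stop is due to Khuller, Malekian and Mestre \cite{KMM}. It was extended to energy recuperation by Dorfman et al.\ \cite{DKTTZ}, and to piecewise-constant speeds in \cite[Lemma~1]{PKSSW}. Baum et al.\ \cite{Baum} also exploit the breakpoints of charging curves. Extreme-point arguments of a similar kind are classical in lot sizing, where inventory plays the role of the battery \cite{Love,Swoveland}. These structural results concern an optimal plan for given costs. Our contribution is to decompose an \emph{arbitrary} strategy while controlling all station loads simultaneously, which is what makes duality unnecessary.

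\section{The Charging Network Model}\label{sec:model}

Let $\mathcal G=(V,E)$ be a directed graph with origin--destination pairs $(s_k,t_k)$, $k\in K$, and a set $I\subseteq V$ of stations containing no origin or destination. Edge $e$ consumes $d_e\ge0$ units of battery and takes time $\ell_e\ge0$. Batteries have size $L$ and are full at the origin. \emph{Thresholds} $0=\alpha_1<\dots<\alpha_{J+1}=L$ divide $[0,L]$ into intervals $A_j=[\alpha_j,\alpha_{j+1}]$. Station $i$ has $a_i$ chargers. While the battery level is in $A_j$, they work at speed $r_{ij}>0$, and a unit of charge costs $c_{ij}=\tau_{ij}+(1+\rho_i)/r_{ij}$. Here $\tau_{ij}>0$ is the price of energy and $\rho_i\ge0$ is the price of charger time. All data are rational.

A \emph{strategy} $\sigma$ for pair $k$ consists of \emph{stops} $u_1,\dots,u_m\in I$, \emph{charges} $q_1,\dots,q_m\ge0$, and \emph{legs} $P_0,\dots,P_m$. The leg $P_n$ is a walk from $u_n$ to $u_{n+1}$, where $u_0=s_k$ and $u_{m+1}=t_k$.\footnote{Nodes may be revisited, and a leg may have no edges. Revisits are implicit in \cite{PKSSW}, where shortest paths between stations are concatenated; they are needed, for example, to use a station on a dead-end road.} The battery levels on arrival and departure are
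\[
\bout_0=L,\qquad \bin_{n+1}=\bout_n-\sum_{e\in P_n}d_e,\qquad \bout_n=\bin_n+q_n .
\]
The strategy is \emph{feasible} if all these levels lie in $[0,L]$. Let $\Q_k$ be the set of feasible strategies for pair $k$, and let $\Q$ be the disjoint union of these sets. The \emph{load} of $\sigma$ on station $i$ in interval $j$ is
\[
q_{ij}(\sigma)=\sum_{n:\,u_n=i}\bigl|[\bin_n,\bout_n]\cap A_j\bigr|,
\]
where $|\cdot|$ denotes length. We collect the loads and the total driving time $\ell(\sigma)$ in the \emph{usage vector} $w(\sigma)=\bigl((q_{ij}(\sigma))_{i,j},\,\ell(\sigma)\bigr)$, and compare such vectors coordinatewise. The \emph{cost}
\[
c(\sigma)=\ell(\sigma)+\sum_{i,j}c_{ij}\,q_{ij}(\sigma)
\]
is a linear function of $w(\sigma)$ with nonnegative coefficients. A stop with $q_n=0$ is \emph{idle}. Cancelling it, by joining its two legs, does not change the usage.

An \emph{EV flow} is a family $x=(x_\sigma)_{\sigma\in\Q}$ of nonnegative numbers with finite sum. It is feasible if the chargers can be allocated to the intervals, by some $z\ge0$, so that
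\begin{equation}\label{eq:cap}
\sum_{\sigma\in\Q}q_{ij}(\sigma)\,x_\sigma\le r_{ij}z_{ij}\quad\forall i,j,
\qquad\qquad \sum_{j=1}^J z_{ij}=a_i\quad\forall i .
\end{equation}
Its \emph{volume} for pair $k$ is $\sum_{\sigma\in\Q_k}x_\sigma$. The three problems are as follows.
\begin{enumerate}[(i),nosep]
\item \emph{Single EV optimal charging}: minimize $c(\sigma)$ over $\sigma\in\Q_k$.
\item \emph{Maximum EV flow}: maximize the total volume of a feasible EV flow.
\item \emph{Minimum-cost EV flow}: minimize $\sum_\sigma c(\sigma)x_\sigma$ over feasible EV flows with volume at least $D_k$ for each pair $k$.
\end{enumerate}

\section{Optimal Charging for a Single EV}\label{sec:single}

Problems (i) and (iii) contain the NP-hard constrained shortest path problem, and we study them under the assumption made in \cite{PKSSW}.\footnote{There it is displayed for pairs of stations and stated in words for all pairs of nodes. Origins and destinations must be included, as the case $I=\emptyset$ shows.} Problem (ii) will not need it.

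\begin{assumption}\label{as:prop}
For each origin or station $v$, and each station or destination $v'$ reachable from $v$, some $v$--$v'$ walk minimizes both battery consumption and time.
\end{assumption}

For each such $v,v'$, fix a walk $R(v,v')$ of minimum consumption, breaking ties by time. Write $d(v,v')$ and $\ell(v,v')$ for its consumption and time, and put $d(v,v')=\infty$ if there is no walk. Under Assumption~\ref{as:prop}, $R(v,v')$ is a fastest walk. These routes are computed once, by Dijkstra's algorithm.

As in \cite{PKSSW}, we assume $d(s_k,t_k)\ge L$ for all $k$. Nothing is lost: a pair violating this can use $R(s_k,t_k)$ without charging, which makes (ii) unbounded, and serves that pair optimally in (i) and (iii) with no load.

Call a feasible strategy \emph{anchored} if
\begin{itemize}[nosep]
\item[--] every leg $P_n$ is the route $R(u_n,u_{n+1})$, and the battery is empty at the destination;
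\item[--] no stop is idle; and
\item[--] on every leg, the departure level or the arrival level is a threshold.
\end{itemize}

\begin{lemma}\label{lem:mix}
Under Assumption~\ref{as:prop}, for every $\sigma\in\Q_k$ there are anchored strategies $\sigma_1,\dots,\sigma_N\in\Q_k$ and weights $p_h\ge0$ summing to $1$ such that $\sum_h p_h\,w(\sigma_h)\le w(\sigma)$.
\end{lemma}

The proof, in Appendix~\ref{app:single}, is an induction on the number of stops. The following example shows both of its cases.

\begin{example}
Let the thresholds be $0,6,10$, and let $\mathcal G$ be the path $s\,i_1\,i_2\,t$ with consumptions $7,2,5$. Suppose that a vehicle leaves $i_1$ with level $y$ and reaches $t$ empty. It charges over $[3,y]$ at $i_1$ and over $[y-2,5]$ at $i_2$. The middle leg starts or ends at a threshold when $y\in\{2,6,8,10\}$, so $y=6.5$ lies in the one-dimensional box $[6,8]$. Nonnegativity of the second charge cuts this box down to $[6,7]$, where the loads $(q_{i_11},q_{i_12},q_{i_21})=(3,\,y-6,\,7-y)$ are affine in $y$. Thus $y=6.5$ has the same usage as an even mixture of $y=6$, which is a corner of the box, and $y=7$, where the second stop is idle.
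\end{example}

We next recall the charge-augmented network $\Ghat$ of \cite{PKSSW}. For each station $i$ and interval $j$, let
\begin{align*}
\Bin_{ij}&=A_j\cap\bigl(\{\alpha_j\}\cup\{\alpha_{h+1}-d(i',i)\}_{i'\in I,\,1\le h\le J}\cup\{L-d(s_k,i)\}_{k\in K}\bigr),\\
\Bout_{ij}&=A_j\cap\bigl(\{\alpha_{j+1}\}\cup\{\alpha_h+d(i,i')\}_{i'\in I,\,1\le h\le J}\cup\{d(i,t_k)\}_{k\in K}\bigr).
\end{align*}
The nodes are the sources $(s_k,L)$, the sinks $(t_k,0)$, and the triples $(i,j,b)$ with $b\in\Bin_{ij}\cup\Bout_{ij}$. Each edge $e$ has a usage vector $w(e)$, which is zero except as specified below.
\begin{itemize}
\item[--] \emph{Type I} edges go from $(i,j,b)$ to $(i,j,b')$, for $b\in\Bin_{ij}$ and $b'\in\Bout_{ij}$ with $b<b'$. They form the set $\hat E_{ij}$, and place load $\lambda_e=b'-b$ on $(i,j)$.
\item[--] \emph{Type II} edges go from $(i,j,\alpha_{j+1})$ to $(i,j+1,\alpha_{j+1})$, for $j<J$.
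\item[--] \emph{Type III} edges go from a source, or a node $(i,j,b)$ with $b\in\Bout_{ij}$, to a sink, or a node $(i',j',b')$ with $b'\in\Bin_{i'j'}$. Such an edge, from location $v$ to location $v'$, is present when the level drops by exactly $d(v,v')$. It takes time $\ell(v,v')$.
\end{itemize}
The cost $\gamma_e$ of an edge is the cost of its usage: $c_{ij}\lambda_e$, $0$ and $\ell(v,v')$ for the three types. The usage of a walk is the sum over its edges. Clearly $\Ghat$ has polynomial size.

\begin{lemma}\label{lem:paths}
(a) Every $(s_k,L)$--$(t_k,0)$ walk in $\Ghat$ describes a strategy in $\Q_k$ with the same usage. (b) Every anchored strategy in $\Q_k$ is described by such a walk.
\end{lemma}

By Lemma~\ref{lem:mix}, every strategy costs at least as much as some anchored strategy. By Lemma~\ref{lem:paths}, problem (i) is therefore a shortest path problem in $\Ghat$. This gives the following bound, in place of $O((|I|J)^6\log(|I|J))$ in \cite{PKSSW}.

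\begin{theorem}\label{thm:single}
Under Assumption~\ref{as:prop}, and given the routes $R(v,v')$, an optimal strategy for a single EV can be found in $O(|I|^3J^2\log(|I|J))$ time whenever a feasible one exists.
\end{theorem}

\section{Maximum and Minimum-cost EV Flows}\label{sec:flow}

Let $f^k_e$ be the flow of pair $k$ on edge $e$ of $\Ghat$, and write $\delta^+(\hat v)$ and $\delta^-(\hat v)$ for the edges leaving and entering a node $\hat v$. The volume of pair $k$ is $|f^k|=\sum_{e\in\delta^-(t_k,0)}f^k_e$. Both linear programs of \cite{PKSSW} have the constraints
\begin{subequations}\label{eq:lp}
\begin{align}
\sum_{k\in K}\sum_{e\in\hat E_{ij}}\lambda_e f^k_e&\le r_{ij}z_{ij} &&\forall i,j,\label{eq:lpcap}\\
\sum_{j=1}^J z_{ij}&=a_i &&\forall i,\\
\sum_{e\in\delta^+(\hat v)}f^k_e&=\sum_{e\in\delta^-(\hat v)}f^k_e &&\forall k,\ \forall\hat v\notin\{(s_k,L),(t_k,0)\},\\
f,z&\ge0 .
\end{align}
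\end{subequations}
An EV flow carried by paths of $\Ghat$ \emph{induces} a vector $f$, obtained by adding up the flow of each pair on each edge.

\begin{theorem}\label{thm:max}
The maximum EV flow problem has the same optimal value as the linear program
\[
\max\ \sum_{k\in K}|f^k|\qquad\text{s.t. \eqref{eq:lp}}.
\]
If this value is finite, then a maximum EV flow carried by paths of $\Ghat$ exists and can be computed in polynomial time. The vector induced by any such flow is optimal for the linear program.
\end{theorem}

\begin{theorem}\label{thm:min}
Under Assumption~\ref{as:prop}, the minimum-cost EV flow problem is feasible if and only if the linear program
\[
\min\ \sum_{k\in K}\sum_e\gamma_e f^k_e\qquad\text{s.t. \eqref{eq:lp} and } |f^k|\ge D_k\quad\forall k\in K
\]
is feasible. In that case their optimal values agree, and a minimum-cost EV flow carried by paths of $\Ghat$ exists and can be computed in polynomial time. The vector induced by any such flow is optimal for the linear program.
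\end{theorem}

The two theorems have one proof, given in Appendix~\ref{app:flow}. We convert EV flows into solutions of \eqref{eq:lp} and back, keeping every volume and never increasing the usage.

\begin{remark}
Lemma~\ref{lem:paths} also holds for a smaller network, whose station nodes are pairs $(i,b)$. For stations $i,i'$, take the edge $(i,b)\to(i',b-d(i,i'))$ whenever both levels lie in $[0,L]$ and one is a threshold. Add $(s_k,L)\to(i,L-d(s_k,i))$, $(i,d(i,t_k))\to(t_k,0)$ and $(s_k,L)\to(t_k,0)$ whenever the distance involved is at most $L$. At each station, sort the thresholds together with the levels that occur, and join each to the next by a charging edge. Every walk from source to sink is a strategy, and every leg of an anchored strategy is an edge. So the proofs of all three theorems apply to this network too. It has $O(|I|^2J+|I||K|)$ edges, which improves the bound in Theorem~\ref{thm:single} to $O(|I|^2J\log(|I|J))$.
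\end{remark}

\appendix

\section{Proofs from Section \ref{sec:single}}\label{app:single}

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
We use induction on the number $m$ of stops. If $m=0$, feasibility forces $d(s_k,t_k)=L$, and the stop-free trip along $R(s_k,t_k)$ is the required strategy. Let $m\ge1$ and put $d_n=d(u_n,u_{n+1})$. The lemma already holds for every $m$-stop strategy with an idle stop, since that stop can be cancelled.

\smallskip
\emph{Shortening the legs.} Replace each leg by $R(u_n,u_{n+1})$. At each stop, charge up to a target if the level is below it, and otherwise charge nothing. The target is the old level $\bout_n$ for $n<m$, and is $d_m\le\bout_m$ for $n=m$. The vehicle reaches every stop with at least its old level, and reaches $t_k$ with a nonnegative level. Hence the new strategy is feasible, and whatever it charges at stop $n$ lies within the old interval $[\bin_n,\bout_n]$. By Assumption~\ref{as:prop}, it drives no longer. Its usage is thus at most $w(\sigma)$. If its last stop is idle we are done, and otherwise it arrives empty. So we may assume that $\sigma$ follows the routes $R$ and arrives empty.

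\smallskip
\emph{The box.} Keep the stops and legs, and let the departure levels $y=(y_1,\dots,y_{m-1})$ vary, with $y_0=L$ and $y_m=d_m$ fixed. They define a feasible strategy exactly when each $y_n\in[d_n,L]$ and the charges are nonnegative:
\begin{equation}\label{eq:nonneg}
y_n\ge y_{n-1}-d_{n-1},\qquad n=1,\dots,m.
\end{equation}
For $1\le n<m$, let $T_n$ be the finite set of $b\in[d_n,L]$ such that $b$ or $b-d_n$ is a threshold. It contains $d_n$ and $L$. So $\bout_n$ lies in a closed interval $Y_n$, possibly a single point, whose ends are in $T_n$ and whose interior misses $T_n$. Let
\[
C=\{y\in Y_1\times\dots\times Y_{m-1} : y\text{ satisfies \eqref{eq:nonneg}}\}.
\]
This is a polytope of feasible strategies, and it contains $\sigma$.

The usage is affine on $C$. Indeed, the driving time is constant, and stop $n$ adds $g_j(y_n)-g_j(y_{n-1}-d_{n-1})$ to the load on $(u_n,j)$, where $g_j(b)=|[0,b]\cap A_j|$. The function $g_j$ bends only at thresholds, so both $g_j(b)$ and $g_j(b-d_n)$ are affine for $b\in Y_n$. Consequently, $w(\sigma)$ is a convex combination of the usages of the vertices of $C$, and it suffices to prove the lemma for a vertex $y$.

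If one of the inequalities \eqref{eq:nonneg} is tight at $y$, then a stop is idle and we are done. Otherwise $C$ coincides with the box $Y_1\times\dots\times Y_{m-1}$ near $y$, so $y$ is a corner of the box, and $y_n\in T_n$ for $1\le n<m$. The first leg starts at the threshold $L$ and the last ends at the threshold $0$. Hence $y$ is itself anchored.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:paths}]
(a) Read the last coordinate of a node as the battery level; it always lies in $[0,L]$. Each type III edge is a leg along a route $R$. The edges between two successive type III edges form a stop, possibly idle, and their loads add up to the load of that stop.

(b) Since no stop is idle, each stop has $\bin<L$ and $\bout>0$. Assign the arrival to the interval $j$ with $\alpha_j\le\bin<\alpha_{j+1}$, and the departure to the interval $j$ with $\alpha_j<\bout\le\alpha_{j+1}$.

Consider a leg that leaves station $i$ in interval $j$ and reaches station $i'$ in interval $j'$. Because one of its levels is a threshold, the pair of levels is
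\[
\bigl(\alpha_{j+1},\ \alpha_{j+1}-d(i,i')\bigr)\qquad\text{or}\qquad\bigl(\alpha_{j'}+d(i,i'),\ \alpha_{j'}\bigr).
\]
Either pair lies in $\Bout_{ij}\times\Bin_{i'j'}$. The first stop $i$ is reached with level $L-d(s_k,i)$, and the last stop $i$ is left with level $d(i,t_k)$; these also belong to the respective sets. So every leg is a type III edge, as is the single leg of a strategy without stops. At a stop, the thresholds strictly between $\bin$ and $\bout$ cut $[\bin,\bout]$ into pieces. Each piece is a type I edge, and type II edges join successive pieces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
By Lemmas~\ref{lem:mix} and~\ref{lem:paths}, a shortest $(s_k,L)$--$(t_k,0)$ path for the nonnegative costs $\gamma$ is an optimal strategy. Build $\Ghat$ for this one pair. Each station has $O(|I|J)$ nodes, because a level lies in at most two intervals. There are therefore $O(|I|^3J^2)$ edges of types I and II. Each node has at most two type III edges to any given station, so there are $O(|I|^3J)$ of these. Sorting the levels, listing the edges and running Dijkstra's algorithm take the stated time.
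\end{proof}

\section{Proofs from Section \ref{sec:flow}}\label{app:flow}

We use the flow decomposition theorem \cite[Section~3.5]{AMO} in the following form. Suppose that a nonnegative edge flow is conserved everywhere except at a source with no entering edges and a sink with no leaving edges. Then it is a sum of flows along source--sink paths and cycles, at most as many as there are edges, and these can be found in polynomial time.

\begin{proof}[Proof of Theorems~\ref{thm:max} and~\ref{thm:min}]
Times play no role in Theorem~\ref{thm:max}, so for that theorem we set every $\ell_e$ to $0$. Then Assumption~\ref{as:prop} holds in both cases. The total usage of an EV flow is $\sum_\sigma x_\sigma w(\sigma)$, and that of an edge flow is $\sum_{k,e}f^k_e\,w(e)$. Their $(i,j)$ coordinates are the left sides of the capacity constraints in \eqref{eq:cap} and \eqref{eq:lpcap}, and the two costs are the same nonnegative linear function of total usage. Hence a conversion between the two kinds of flow that keeps the volumes and does not increase total usage preserves feasibility, with the same $z$, and does not worsen either objective. We give such a conversion in each direction.

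Let $x$ be a feasible EV flow. For each $\sigma\in\Q_k$, Lemmas~\ref{lem:mix} and~\ref{lem:paths}(b) give a mixture of $(s_k,L)$--$(t_k,0)$ walks whose average usage is at most $w(\sigma)$. Delete their cycles, which cannot increase usage, and divide the amount $x_\sigma$ among the resulting paths according to the weights. Summing over $\sigma$ gives the required $f$. The sums converge because $x$ has finite volume and a path uses each edge at most once.

Conversely, let $(f,z)$ satisfy \eqref{eq:lp}. Decompose each $f^k$ into paths and cycles, and discard the cycles. By Lemma~\ref{lem:paths}(a), the paths are strategies in $\Q_k$ with the same usage, so they form the required EV flow.

Each EV flow problem is therefore feasible exactly when its linear program is, and has the same optimal value. When that value is finite, the linear program has an optimal solution, which can be found in polynomial time. The second conversion turns it into an optimal EV flow on polynomially many paths of $\Ghat$. Finally, any optimal EV flow carried by paths of $\Ghat$ induces a vector with the same volumes and total usage, and this vector is thus optimal for the linear program.
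\end{proof}

\end{document}
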